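\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\leqtt}{\leq_{\mathrm{tt}}}
\newcommand{\leqp}{\leq_{\mathrm{p}}}
\newcommand{\leqm}{\leq_{\mathrm{m}}}
\newcommand{\Rtt}{\mathcal{R}_{\mathrm{tt}}}
\newcommand{\Rp}{\mathcal{R}_{\mathrm{p}}}
\newcommand{\Dtt}{\mathcal{D}_{\mathrm{tt}}}
\newcommand{\Dp}{\mathcal{D}_{\mathrm{p}}}
\newcommand{\Cls}{\mathcal{C}}
\newcommand{\Held}{\mathcal{H}}

\title{Positive degrees, truth-table degrees and distributivity}
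\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the upper semilattice of the computably enumerable positive degrees with that of the computably enumerable truth-table degrees. Our main result is that they are not elementarily equivalent. This settles the case left open in Degtev's comparison of the reducibilities of tabular type. The proof has two parts. First, Jockusch's work on semirecursive sets implies that every nonzero positive degree bounds a nonzero degree with a distributive lower cone. Second, we construct a nonzero c.e.~truth-table degree which bounds no such degree. The same sentence separates the two reducibilities on the $n$-c.e., the $\omega$-c.e., the $\Delta^0_2$ and the arithmetical sets. The construction is a finite injury argument, in which non-monotone truth tables are made to define c.e.~sets by restricting the future moves of the oracle.
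\end{abstract}

\section{Introduction}
The truth-table degrees classify sets by reductions which ask all their questions at once and give an answer for every oracle. They go back to Post \cite{post}. Restricting the Boolean connectives available to a reduction leads to the other \emph{reducibilities of tabular type}, which were determined by Bulitko \cite{bulitko} and Selivanov \cite{selivanov}. On the computably enumerable (c.e.)~sets, the list consists of many-one, conjunctive, disjunctive, linear, positive and truth-table reducibility. For surveys, see \cite{degtev-survey,odifreddi81,odifreddi99}; for recent progress on another problem from this area, see \cite{cintioli}.

Each of these reducibilities turns the c.e.~sets into an upper semilattice, and a basic question is whether first-order logic can tell the semilattices apart. Degtev pursued this in a series of papers \cite{degtev73,degtev79,degtev85}, and found elementary differences for all pairs but one. The remaining pair consists of the c.e.~positive degrees $\Rp$ and the c.e.~truth-table degrees $\Rtt$. To the best of our knowledge, it has stayed open whether these two are elementarily equivalent.

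Much is known about $\Rtt$ itself. It has minimal elements by Degtev \cite{degtev73} and Marchenkov \cite{marchenkov}, and every finite lattice embeds into it by Fejer and Shore \cite{fejershore}. Its theory is undecidable by Haught and Shore \cite{haughtshore}, and as complicated as true arithmetic by Nies and Shore \cite{niesshore}. The connection to positive reducibility was explored by Jockusch \cite{jockusch}, who showed that every truth-table degree contains a semirecursive set, and later by Stephan \cite{stephan}, who studied the positive degrees inside a single truth-table degree.

Our elementary difference concerns the places where distributivity fails. Below a semirecursive set, positive reducibility behaves like many-one reducibility. In $\Rp$ we can thus always recover distributivity by moving down to a smaller nonzero degree. We construct an element of $\Rtt$ below which this is impossible. The embedding theorem of \cite{fejershore} gives a failure of distributivity below a set built for that purpose, whereas we need one below every noncomputable set that an opponent derives from ours. The finite combinatorics we use is the familiar way of controlling infima by equivalence relations, as in \cite{fejershore,lerman}. What we add is a method for placing such configurations below the opponent's sets while keeping the witnesses c.e.

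Theorem \ref{theo:main} answers Degtev's question: $\Rp$ and $\Rtt$ are not elementarily equivalent, and in particular not isomorphic.

\paragraph*{Structure of the paper} Section \ref{sec:background} recalls the two reducibilities and some facts on the lexicographic order. The separating sentence is stated in Section \ref{sec:sentence}, and verified for the positive degrees in Section \ref{sec:semirecursive}. Section \ref{sec:forks} introduces \emph{forks}, our tool for refuting distributivity. The priority construction takes up Section \ref{sec:construction}. In Section \ref{sec:versus} we derive the main theorem, and extend it to other classes of sets.

\section{Background on strong reducibilities}
\label{sec:background}

We recall only what the proofs need; a full account is in \cite{odifreddi-book}. Subsets of $\N$ are identified with elements of $\Cantor$, and $S\upto n$ is the string of the first $n$ bits of $S$. We write $\overline{S}$ for the complement of $S$, and $K$ for the halting set.

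A \emph{truth table} is a propositional formula built from atoms ``$k \in S$'' and the constants $\top,\bot$ by means of $\wedge$, $\vee$ and $\neg$. It is \emph{positive} if $\neg$ does not occur. A table which defines a monotone Boolean function can effectively be rewritten as a positive one. A \emph{tt-functional} $\Phi$ is a computable sequence of truth tables, and $\Phi(S)$ is the set of those $n$ for which $S$ satisfies the $n$-th table.

\begin{definition}
We write $A \leqtt B$ if $A = \Phi(B)$ for some tt-functional $\Phi$. We write $A \leqp B$ if moreover all tables of $\Phi$ can be chosen positive.
\end{definition}

For both reducibilities, the computable sets form the least degree $0$, and $\oplus$ induces the join $\vee$. A set is c.e.~iff it is positively reducible to $K$, and co-c.e.~iff it is positively reducible to $\overline{K}$. By compactness, the image of a $\Pi^0_1$ class in $\Cantor$ under a tt-functional is again a $\Pi^0_1$ class.

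Between sets, and between binary strings of equal length, the symbols $<$ and $\leq$ always refer to the lexicographic order. Note that $S \subseteq S'$ implies $S\upto n \leq S'\upto n$ for all $n$.

\begin{definition}
The \emph{cut} of $S$ is the set of strings $L(S) = \{\sigma \mid \sigma \leq S\upto|\sigma|\}$, coded as a subset of $\N$. We call $S$ \emph{left-c.e.}~if $L(S)$ is c.e., and \emph{right-c.e.}~if $\overline{S}$ is left-c.e.
\end{definition}

Equivalently, $S$ is right-c.e.~iff $\{\sigma \mid \sigma \geq S\upto|\sigma|\}$ is c.e. The following facts are standard.

\begin{lemma}
\label{lemma:cuts}
\hfill
\begin{enumerate}
\item $L(S) \leqp S$ and $S \leqtt L(S)$. In particular, c.e.~sets are left-c.e.
\item A set which is both left-c.e.~and right-c.e.~is computable.
\item The greatest element of a nonempty $\Pi^0_1$ class is right-c.e.
\end{enumerate}
\end{lemma}
\begin{proof}
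For (1), the condition $\sigma \leq S\upto|\sigma|$ is monotone in $S$, and $S\upto n$ is the greatest string of length $n$ in $L(S)$. For (2), the prefixes of such a set are the intersection of two c.e.~sets. For (3), let $S$ be the greatest element. Then $\sigma \geq S\upto|\sigma|$ iff no element of the class extends a string $\tau > \sigma$ of length $|\sigma|$. By compactness, this is a c.e.~property of $\sigma$.
\end{proof}

\section{The structures and the separating sentence}
\label{sec:sentence}

Our arguments apply to more classes than just the c.e.~sets, so we set up the notation accordingly.

\begin{definition}
For a class $\Cls$ of sets, let $\Dp(\Cls)$ and $\Dtt(\Cls)$ be the partial orders of those positive, respectively truth-table degrees which contain a member of $\Cls$. We call $\Cls$ an \emph{ideal} if it is nonempty, closed under $\oplus$ and closed downwards under $\leqp$.
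\end{definition}

If $\Cls$ contains the computable sets and is closed under $\oplus$, both structures are upper semilattices with least element. The c.e.~sets form the least ideal containing $K$, and for this ideal the two structures are $\Rp$ and $\Rtt$.

\begin{definition}
An element $b$ of an upper semilattice with least element is \emph{tame} if $[0,b]$ is distributive. This means that for all $x,y,z \leq b$ with $x \leq y \vee z$ there are $u \leq y$ and $v \leq z$ with $x = u \vee v$. By $\delta$ we denote the sentence
\[ \forall a \neq 0 \ \ \exists b \neq 0 \ \ (b \leq a \text{ and } b \text{ is tame}). \]
\end{definition}

As $0$ and $\vee$ are definable from the order, $\delta$ is a first-order sentence about partial orders.

\section{Some observations on semirecursive sets}
\label{sec:semirecursive}

This section only combines known ingredients: Jockusch's results on semirecursive sets \cite{jockusch}, and the usual proof that the many-one degrees are distributive. We include the short arguments.

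\begin{definition}[Jockusch \cite{jockusch}]
A set $B$ is \emph{semirecursive} if, given $m$ and $n$, we can computably select a true statement among ``$m \in B \Rightarrow n \in B$'' and ``$n \in B \Rightarrow m \in B$''.
\end{definition}

\begin{lemma}[Jockusch \cite{jockusch}]
\label{lemma:semirecursive}
\hfill
\begin{enumerate}
\item Every cut $L(S)$ is semirecursive.
\item If $B$ is semirecursive and $C \leqp B$, then there is a reduction of $C$ to $B$ in which each table is a constant or a single atom. Moreover, $C$ is semirecursive.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\sigma \in L(S)$ iff $\sigma 0^\omega \leq S$, and that we can decide whether $\sigma 0^\omega \leq \tau 0^\omega$.

For (2), suppose that the selected statement for a pair is ``$m \in B \Rightarrow n \in B$''. On $B$, the conjunction of the two atoms then has the value of the atom for $m$, and their disjunction has the value of the atom for $n$. Working from the inside out, we can thus effectively replace each positive table by a constant or an atom with the same value on $B$. Between any two such tables we can select a true implication, so $C$ is semirecursive.
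\end{proof}

\begin{proposition}
\label{prop:positive}
For every ideal $\Cls$, the sentence $\delta$ holds in $\Dp(\Cls)$.
\end{proposition}
\begin{proof}
Let $S \in \Cls$ be noncomputable. By Lemma \ref{lemma:cuts}, $L(S)$ is noncomputable and $L(S) \leqp S$. We show that its degree is tame.

Let $Y,Z \leqp L(S)$ and $X \leqp Y \oplus Z$. By Lemma \ref{lemma:semirecursive}, the set $Y \oplus Z$ is semirecursive, and so $X$ reduces to it by constants and single atoms. Let $R$ be the computable set of those $n$ whose table is an atom referring to $Y$. Then $X \cap R \leqp Y$ and $X \setminus R \leqp Z$, and $X$ has the same positive degree as $(X \cap R) \oplus (X \setminus R)$. All these sets belong to $\Cls$.
\end{proof}

\section{Refuting distributivity via forks}
\label{sec:forks}

We turn to the truth-table degrees. An instance of distributivity is witnessed by five reductions, and we will diagonalize against all choices of these.

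\begin{definition}
An \emph{attempt} is a tuple $\kappa = (\Gamma,\Gamma',\Delta,\Delta',\Lambda)$ of tt-functionals. It \emph{decomposes} a triple $(X,Y,Z)$ of sets if
\begin{equation}
\label{eq:attempt}
\Gamma(X) = \Gamma'(Y), \qquad \Delta(X) = \Delta'(Z), \qquad \Lambda\bigl(\Gamma(X) \oplus \Delta(X)\bigr) = X.
\end{equation}
A triple is \emph{indecomposable} if no attempt decomposes it.
\end{definition}

Thus, $(X,Y,Z)$ is indecomposable iff there are no sets $U \leqtt Y$ and $V \leqtt Z$ with $X \equiv_{\mathrm{tt}} U \oplus V$. To defeat one attempt, it is enough to have a choice between three suitable triples.

\begin{lemma}
\label{lemma:three}
Let $(X_i,Y_i,Z_i)$ for $i < 3$ be triples with $X_0 \neq X_1 = X_2$, $Y_0 = Y_2$ and $Z_0 = Z_1$. Then no attempt decomposes all three.
\end{lemma}
\begin{proof}
Otherwise we have $\Gamma(X_0) = \Gamma'(Y_0) = \Gamma'(Y_2) = \Gamma(X_2) = \Gamma(X_1)$ and $\Delta(X_0) = \Delta'(Z_0) = \Delta'(Z_1) = \Delta(X_1)$. Applying $\Lambda$ yields $X_0 = X_1$.
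\end{proof}

We will read off such triples from the lexicographic position of a set $W$.

\begin{definition}
A \emph{fork of length $u$} is a pair $(\sigma,\tau)$ of binary strings of length $u$ with $\sigma < \tau$. It assigns three bits $x,y,z$ to each set $W$, as shown in Figure \ref{fig:fork}.

A \emph{fork sequence} is a total computable function $F$ such that each $F(n)$ is either a fork or a blank. For a set $W$, we define $F[W] = (X,Y,Z)$ by letting $X(n),Y(n),Z(n)$ be the bits assigned to $W$ by $F(n)$. If $F(n)$ is blank, all three bits are $0$.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tabular}{c|ccc}
position of $W$ & $x$ & $y$ & $z$ \\ \hline
$W\upto u < \sigma$ & 0 & 0 & 0 \\
$\sigma \leq W\upto u < \tau$ & 1 & 1 & 0 \\
$W\upto u = \tau$ & 1 & 0 & 1 \\
$W\upto u > \tau$ & 1 & 1 & 1
\end{tabular}
\caption{The bits assigned by a fork $(\sigma,\tau)$ of length $u$. The first three rows form the pattern of Lemma \ref{lemma:three}.}
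\label{fig:fork}
\end{figure}

If $F[W] = (X,Y,Z)$, then $X,Y,Z \leqtt W$ and $X = Y \cup Z$. The bits $x$ and $z$ are monotone in $W$. The bit $y$ is not, and so $Y$ may fail to be c.e.~even if $W$ is. Only the step from the second to the third row causes this problem, and a c.e.~set separating these two rows removes it.

\begin{definition}
A fork sequence $F$ is \emph{guarded at $W$} if there is a c.e.~set $T$ such that, whenever $F(n) = (\sigma,\tau)$ is a fork of length $u$:
\begin{enumerate}
\item If $\sigma \leq W\upto u < \tau$, then $n \in T$.
\item If $W\upto u = \tau$, then $n \notin T$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:guard}
If $F$ is guarded at $W$ and $F[W] = (X,Y,Z)$, then $X,Y,Z \leqp W \oplus K$.
\end{lemma}
\begin{proof}
Let $G$ be the set of those $n$ for which $F(n)$ is a fork placing $W$ in the last row of Figure \ref{fig:fork}. The sets $X$, $Z$ and $G$ are given by monotone tables, and hence are positively reducible to $W$. Checking the four rows shows that $Y = G \cup (X \cap T)$. Finally, $T \leqp K$.
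\end{proof}

\section{Placing forks below every set}
\label{sec:construction}

\begin{theorem}
\label{theo:construction}
There is a noncomputable left-c.e.~set $\alpha$ with the following property: For every $W \leqtt \alpha$ which is not right-c.e., there is a fork sequence $F$ such that $F$ is guarded at $W$ and $F[W]$ is indecomposable.
\end{theorem}

\begin{proof}
Let $(\varphi_i)_{i \in \N}$ list the partial computable functions, and let $(\Phi_e)_{e \in \N}$ list the partial computable sequences of truth tables. We may assume that if the $n$-th table of $\Phi_e$ has appeared by stage $s$, then $n < s$ and the table mentions only numbers below $s$. We say that $\Phi_e$ \emph{reaches $u$ at $s$} if its first $u$ tables have appeared by stage $s$. In that case the string $\Phi_e(S)\upto u$ is defined for every $S$, and depends only on $S\upto s$. Let $(\kappa_k)_{k \in \N}$ effectively list the $5$-tuples of the $\Phi_e$. All attempts occur in this list.

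We build finite sets $\alpha_0 \leq \alpha_1 \leq \ldots$ with limit $\alpha$, and a fork sequence $F_e$ for every $e$. The requirements are:
\begin{description}
\item[$P_i$:] $\alpha \neq \varphi_i$.
\item[$N_{e,k}$:] If $\Phi_e$ is total, $\Phi_e(\alpha)$ is not right-c.e.~and $\kappa_k$ is an attempt, then $\kappa_k$ does not decompose $F_e[\Phi_e(\alpha)]$.
\end{description}
We fix a computable priority order of type $\omega$ in which $N_{e,k}$ always precedes $N_{e,k+1}$. Earlier requirements are called \emph{stronger}, later ones \emph{weaker}.

The strategy for $N_{e,k}$ looks for three possible future values of $\alpha$, its \emph{targets}, whose images under $\Phi_e$ are distinct and lie to the right of the current image. It adds a fork to $F_e$ which puts these images into the first three rows of Figure \ref{fig:fork}. It then waits until $\kappa_k$ is seen to fail for one of the targets, and moves $\alpha$ there. To keep $F_e$ guarded we make a promise: Once the image of the approximation has visited the second row of a fork, it never enters the third. This promise stays in force even if the strategy that made the fork is injured. We therefore have to ensure that no promise rules out a target which is still needed.

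\paragraph*{Notation} At the start of stage $s$ we have a set $\alpha_s \subseteq [0,s)$, and the values $F_e(n)$ for all $e$ and all $n < s$. Each requirement is \emph{idle}, \emph{waiting} or \emph{finished}. A waiting requirement holds one or three finite sets as its targets, and the other requirements hold none. Initially $\alpha_0 = \emptyset$ and all requirements are idle.

If $F_e(n)$ is a fork, we call $n$ an \emph{$e$-fork}, denote the fork by $(\sigma_n,\tau_n)$ and its length by $u_n$. Each $n$ will be an $e$-fork for at most one $e$, and then $\Phi_e$ will reach $u_n$ at stage $n$. Consequently the triple $F_e[\Phi_e(S)]$ makes sense for all $S$, even if $\Phi_e$ is partial. Its bits below $s$ can be computed from $S\upto s$ at the start of stage $s$.

An $e$-fork $n$ is \emph{triggered at $s$} if there is some $t$ with $n < t \leq s$ and
\[ \sigma_n \leq \Phi_e(\alpha_t)\upto u_n < \tau_n. \]
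A set $S$ is \emph{legal at $s$} if $\Phi_e(S)\upto u_n \neq \tau_n$ for every $e$ and every $e$-fork $n$ triggered at $s$. A set which is legal at $s$ is also legal at all earlier stages.

A set $S$ \emph{wins for $P_i$ at $s$} if there is some $n < s$ such that $\varphi_i(n)$ converges within $s$ steps to a value other than $S(n)$. It \emph{wins for $N_{e,k}$ at $s$} if, for the triple $F_e[\Phi_e(S)]$, the tables of $\kappa_k$ that have appeared by stage $s$ suffice to evaluate both sides of one of the equations (\ref{eq:attempt}) at some argument, and the two values differ. A set which wins at $s$ also wins at all later stages.

Whether $S$ is legal at $s$, and whether it wins for a given requirement at $s$, can be decided from $S\upto s$ at the start of stage $s$. We need three more parameters:
\begin{itemize}
\item $r(R,s)$ is $t+1$ for the last stage $t < s$ at which a requirement stronger than $R$ has acted, and $0$ if there is no such stage.
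\item $\Held(R,s)$ is the finite collection of targets held at the start of stage $s$ by requirements stronger than $R$.
\item $\ell(e,s)$ is the maximum of $u_n$ over the $e$-forks $n < s$, and $0$ if there are none.
\end{itemize}

\paragraph*{Construction} A requirement $R$ \emph{needs attention} at stage $s$ in the following three cases. With each case we describe the corresponding action.
\begin{enumerate}
\item $R = P_i$ is idle.

\emph{Action:} $R$ takes $\alpha_s \cup \{s\}$ as its target and becomes waiting.

\item $R = N_{e,k}$ is idle, no $N_{e,k'}$ with $k' < k$ is idle, and there are a number $u > \ell(e,s)$ reached by $\Phi_e$ at $s$ and sets $B_0,B_1,B_2 \subseteq [0,s)$ such that the following hold for $\rho = \Phi_e(\alpha_s)\upto u$ and $w_i = \Phi_e(B_i)\upto u$:
\begin{enumerate}
\item Each $B_i$ is legal at $s$, satisfies $B_i > \alpha_s$, and agrees with $\alpha_s$ below $r(R,s)$.
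\item $\rho < w_0 < w_1 < w_2$, and these four strings share their first $\ell(e,s)$ bits.
\item $w_2 \neq \Phi_e(B)\upto u$ for all $B \in \Held(R,s)$.
\end{enumerate}

\emph{Action:} For the first such choice, set $F_e(s) = (w_1,w_2)$. Then $R$ takes $B_0,B_1,B_2$ as its targets and becomes waiting.

\item $R$ is waiting, and one of its targets wins for $R$ at $s$.

\emph{Action:} Let $\alpha_{s+1}$ be the first such target. Then $R$ drops its targets and becomes finished.
\end{enumerate}

All searches here are finite, and almost all $P_i$ are idle. So we can find the strongest requirement needing attention at stage $s$. This requirement \emph{acts} as described, and all weaker requirements drop their targets and become idle. Unless the action says otherwise, $\alpha_{s+1} = \alpha_s$ and $F_e(s)$ is blank for every $e$. Targets chosen at stage $s$ are subsets of $[0,s]$, so we maintain $\alpha_{s+1} \subseteq [0,s+1)$. This completes the construction. Each $F_e$ is a fork sequence.

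\paragraph*{Verification} Once the stronger requirements have stopped acting, a requirement acts at most twice more. By induction, each requirement acts only finitely often, and thus has a final state.

\begin{lemma}
\label{lemma:restraint}
Let $R$ act at stage $s$, let $t > s$, and suppose that only requirements weaker than $R$ act at the stages strictly between $s$ and $t$. Then $\alpha_t\upto(s+1) = \alpha_{s+1}\upto(s+1)$.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t = s+1$ being trivial. If $t > s+1$ and $\alpha_t \neq \alpha_{t-1}$, then $\alpha_t$ is a target of some $R'$ weaker than $R$. As $R'$ became idle at stage $s$, the target was chosen at a stage $g$ with $s < g < t$. In both Case 1 and Case 2 it agrees with $\alpha_g$ below $r(R',g)$, and $r(R',g) \geq s+1$. The induction hypothesis for $g$ gives the claim.
\end{proof}

The next lemma shows that we keep our promises, and that targets remain available.

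\begin{lemma}
\label{lemma:legal}
For every $t$:
\begin{enumerate}
\item $\alpha_t$ is legal at $t$.
\item Every target $B$ held at the start of stage $t$ is legal at $t$ and satisfies $B > \alpha_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims together by induction. They are trivial for $t = 0$, so let $t > 0$.

The set $\alpha_t$ is either $\alpha_{t-1}$ or a target held at the start of stage $t-1$. Either way it is legal at $t-1$. If an $e$-fork $n$ is triggered at $t$ but not at $t-1$, then $\Phi_e(\alpha_t)\upto u_n < \tau_n$ by the definition of triggering. This proves (1).

For (2), let $B$ have been chosen by $R$ at stage $s < t$ and held ever since. Then only requirements weaker than $R$ have acted strictly between $s$ and $t$. Since $\alpha_{s+1} = \alpha_s$, Lemma \ref{lemma:restraint} gives
\begin{equation}
\label{eq:frozen}
\alpha_{t'}\upto(s+1) = \alpha_s\upto(s+1) \qquad \text{for } s \leq t' \leq t.
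\end{equation}
We have $B > \alpha_s$, and both sets are contained in $[0,s]$. Hence $B > \alpha_t$.

Moreover, $B$ is legal at $s$. In Case 2 this is part of condition (a). In Case 1 it holds because $B\upto s = \alpha_s\upto s$ and $\alpha_s$ is legal at $s$. Now let $n$ be an $e$-fork triggered at $t$, for any $e$. We need to show that $\Phi_e(B)\upto u_n \neq \tau_n$.
\begin{itemize}
\item If $n < s$, then by (\ref{eq:frozen}) the string $\Phi_e(\alpha_{t'})\upto u_n$ is the same for all $s \leq t' \leq t$. So $n$ is already triggered at $s$, and we use that $B$ is legal at $s$.
\item The case $n = s$ cannot occur. Indeed, (\ref{eq:frozen}) and condition (b) would give $\Phi_e(\alpha_{t'})\upto u_n = \rho < \sigma_n$ for all $s < t' \leq t$, so $n$ would not be triggered at $t$.
\item If $s < n < t$, then the fork was made by some $R'$ weaker than $R$. Thus $B \in \Held(R',n)$, and the claim is condition (c) at stage $n$. \qedhere
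\end{itemize}
\end{proof}

By Lemma \ref{lemma:legal}, we have $\alpha_s \leq \alpha_{s+1}$ for all $s$. Hence each sequence $(\alpha_s\upto n)_{s \in \N}$ is eventually constant, and the pointwise limit $\alpha$ exists. It satisfies $\alpha \geq \alpha_s$ for all $s$. As $L(\alpha) = \bigcup_s L(\alpha_s)$, it is left-c.e. It is also legal at every stage $s$, since $\alpha\upto s = \alpha_t\upto s$ for some $t \geq s$, and $\alpha_t$ is legal at $s$.

We record one more consequence. Suppose that the final state of $R$ is not idle, and that $s$ is the last stage at which $R$ acts. No stronger requirement acts after $s$, as this would leave $R$ idle. So $R$ never needs attention after $s$, and by Lemma \ref{lemma:restraint}
\begin{equation}
\label{eq:final}
\alpha\upto(s+1) = \alpha_t\upto(s+1) = \alpha_{s+1}\upto(s+1) \qquad \text{for all } t > s.
\end{equation}
In particular, if $R$ ends up finished, then $\alpha$ wins for $R$ at $s$.

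\begin{lemma}
\label{lemma:noncomputable}
$\alpha$ is not computable.
\end{lemma}
\begin{proof}
Assume that $\alpha = \varphi_i$. Then $\alpha$ never wins for $P_i$, so $P_i$ does not end up finished. It does not end up idle either, since it would then need attention forever. So it ends up waiting with a target $B = \alpha_s \cup \{s\}$ chosen at some stage $s$. By (\ref{eq:final}) we have $\varphi_i(s) = \alpha(s) = 0 \neq B(s)$. Thus $B$ eventually wins, and $P_i$ needs attention again, a contradiction.
\end{proof}

For the rest of the proof, fix some $W \leqtt \alpha$ which is not right-c.e., and an index $e$ such that $\Phi_e$ is total and $W = \Phi_e(\alpha)$.

\begin{lemma}
\label{lemma:isguarded}
$F_e$ is guarded at $W$.
\end{lemma}
\begin{proof}
Let $T$ be the c.e.~set of the $e$-forks that are ever triggered, and let $n$ be an $e$-fork. We have $\Phi_e(\alpha_t)\upto u_n = W\upto u_n$ for all large $t$. So $\sigma_n \leq W\upto u_n < \tau_n$ implies $n \in T$. If $n \in T$, then $W\upto u_n \neq \tau_n$, because $\alpha$ is legal at every stage.
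\end{proof}

The assumption on $W$ enters only in the following lemma, which says that targets are always found.

\begin{lemma}
\label{lemma:notidle}
No $N_{e,k}$ ends up idle.
\end{lemma}
\begin{proof}
Otherwise, let $k$ be least such that $R = N_{e,k}$ ends up idle. Choose $s_0$ such that only requirements weaker than $R$ act at stages $s \geq s_0$. At all these stages $R$ is idle, and no $N_{e,k'}$ with $k' < k$ is. In particular, Case 2 never applies to any $N_{e,k'}$ with $k' > k$ at these stages. So there is no $e$-fork $n \geq s_0$.

It follows that $\ell = \ell(e,s)$, $r = r(R,s)$ and $\Held = \Held(R,s)$ do not depend on $s \geq s_0$. We have $r \leq s_0$. Also $\alpha_s\upto r = \alpha\upto r$ for all $s \geq s_0$; if $r > 0$, this is Lemma \ref{lemma:restraint} applied to the action at stage $r-1$. Consider
\[ \mathcal{P} = \{ S \mid S\upto r = \alpha\upto r, \ \ \Phi_e(S)\upto\ell = W\upto\ell, \ \ \forall s \ (S \geq \alpha_s \text{ and } S \text{ is legal at } s) \}. \]
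This is a $\Pi^0_1$ class containing $\alpha$. Hence $\mathcal{Q} = \Phi_e(\mathcal{P})$ is a $\Pi^0_1$ class containing $W$.

Infinitely many elements of $\mathcal{Q}$ are greater than $W$. If there were only finitely many, then for some $m$ none of them would extend $W\upto m$. Then $W$ would be the greatest element of the $\Pi^0_1$ class $\{V \in \mathcal{Q} \mid V\upto m = W\upto m\}$, and thus right-c.e.~by Lemma \ref{lemma:cuts}.

As $\Held$ is finite, we can therefore choose $S_0,S_1,S_2 \in \mathcal{P}$ with
\[ W < \Phi_e(S_0) < \Phi_e(S_1) < \Phi_e(S_2) \qquad \text{and} \qquad \Phi_e(S_2) \neq \Phi_e(B) \text{ for all } B \in \Held. \]
Take $u > \ell$ so large that all these inequalities hold for the prefixes of length $u$. Then take $s \geq s_0$ so large that $\Phi_e$ reaches $u$ at $s$ and $\Phi_e(\alpha_s)\upto u = W\upto u$. Let $B_i = S_i \cap [0,s)$.

We have $\Phi_e(B_i)\upto u = \Phi_e(S_i)\upto u$, so conditions (b) and (c) hold. From $S_i \in \mathcal{P}$ we get that $B_i$ is legal at $s$ and agrees with $\alpha_s$ below $r$. From $S_i \geq \alpha_s$ and $\alpha_s \subseteq [0,s)$ we get $B_i \geq \alpha_s$, and equality is excluded by (b). So condition (a) holds, too. Thus $R$ needs attention at stage $s$, contradicting the choice of $s_0$.
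\end{proof}

\begin{lemma}
\label{lemma:indecomposable}
$F_e[W]$ is indecomposable.
\end{lemma}
\begin{proof}
Let $\kappa_k$ be an attempt. If $N_{e,k}$ ends up finished, then $\alpha$ wins for $N_{e,k}$, and so $\kappa_k$ does not decompose $F_e[W]$. By Lemma \ref{lemma:notidle}, it remains to rule out that $N_{e,k}$ ends up waiting.

Suppose that it does. Let $s$ be the last stage at which it acts, and let $u$, $\rho$, $B_i$ and $w_i$ be as chosen at that stage. No $B_i$ ever wins for $N_{e,k}$. Since the five functionals of $\kappa_k$ are total, $\kappa_k$ decomposes each of the triples $(X_i,Y_i,Z_i) = F_e[\Phi_e(B_i)]$. We compare these triples at each argument $n$.
\begin{itemize}
\item If $n$ is not an $e$-fork, all their bits at $n$ are $0$.
\item If $n < s$ is an $e$-fork, then $u_n \leq \ell(e,s)$. By condition (b), the string $\Phi_e(B_i)\upto u_n$ does not depend on $i$. So the triples agree at $n$.
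\item If $n = s$, the fork is $(w_1,w_2)$. The bits are $(0,0,0)$, $(1,1,0)$ and $(1,0,1)$ for $i = 0$, $1$ and $2$ respectively.
\item If $n > s$ is an $e$-fork, then $u_n > \ell(e,n) \geq u$. By condition (b) at stage $n$, the string $\tau_n$ extends $\Phi_e(\alpha_n)\upto u$, which equals $\rho$ by (\ref{eq:final}). As $\rho < w_i$, we obtain $\Phi_e(B_i)\upto u_n > \tau_n$. So the bits are $(1,1,1)$ for every $i$.
\end{itemize}
Hence $X_0 \neq X_1 = X_2$, $Y_0 = Y_2$ and $Z_0 = Z_1$. This contradicts Lemma \ref{lemma:three}.
\end{proof}

Lemmas \ref{lemma:noncomputable}, \ref{lemma:isguarded} and \ref{lemma:indecomposable} together prove the theorem.
\end{proof}

\section{Positive versus truth-table degrees}
\label{sec:versus}

\begin{theorem}
\label{theo:nowheretame}
There is a noncomputable c.e.~set $A$ such that for every ideal $\Cls$ containing $K$, no nonzero element of $\Dtt(\Cls)$ below the degree of $A$ is tame.
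\end{theorem}
\begin{proof}
Let $\alpha$ be as in Theorem \ref{theo:construction}, and let $A = L(\alpha)$. This set is c.e., and by Lemma \ref{lemma:cuts} it has the same truth-table degree as $\alpha$. Let $b$ be a nonzero element of $\Dtt(\Cls)$ below that degree.

We can choose $W \in \Cls$ of degree $b$ which is not right-c.e. Indeed, start with any $V \in \Cls$ of degree $b$. If $V$ is not right-c.e., take $W = V$. Otherwise $W = L(\overline{V})$ is a c.e.~set of degree $b$. It belongs to $\Cls$ because $K$ does. Being left-c.e.~and noncomputable, it is not right-c.e.

Let $F$ be given by Theorem \ref{theo:construction}, and let $(X,Y,Z) = F[W]$. By Lemma \ref{lemma:guard} these three sets belong to $\Cls$. Their truth-table degrees $x,y,z$ lie below $b$, and $x \leq y \vee z$ because $X = Y \cup Z$. Since the triple is indecomposable, there are no $u \leq y$ and $v \leq z$ with $x = u \vee v$.
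\end{proof}

We can now answer Degtev's question.

\begin{theorem}
\label{theo:main}
The sentence $\delta$ is true in $\Rp$ and false in $\Rtt$. Hence the c.e.~positive degrees and the c.e.~truth-table degrees are not elementarily equivalent as partial orders.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:positive} and Theorem \ref{theo:nowheretame} to the ideal of the c.e.~sets.
\end{proof}

The same two results apply to other ideals, and the ideals on the two sides need not coincide.

\begin{corollary}
If $\Cls$ and $\Cls'$ are ideals and $K \in \Cls$, then $\Dtt(\Cls)$ is not elementarily equivalent to $\Dp(\Cls')$. In particular, the truth-table degrees and the positive degrees have different theories on the $\omega$-c.e.~sets, on the $\Sigma^0_n$ sets and the $\Delta^0_{n+1}$ sets for each $n \geq 1$, and on the arithmetical sets.
\end{corollary}

The finite levels of the Ershov hierarchy above the first are not closed downwards under $\leqp$, so they require a short additional argument.

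\begin{corollary}
Let $n \geq 2$, and let $\Cls_n$ be the class of the $n$-c.e.~sets. Then $\delta$ is true in $\Dp(\Cls_n)$ and false in $\Dtt(\Cls_n)$.
\end{corollary}
\begin{proof}
We use an observation going back to Lachlan: For every noncomputable $n$-c.e.~set $S$, there is a noncomputable $C \leqm S$ which is c.e.~or co-c.e. To see this, let $m$ be least such that $S$ is $m$-c.e. If $m = 1$, take $C = S$. Otherwise fix an approximation of $S$ which starts with $\emptyset$ and changes at most $m$ times at each argument. The arguments with at least $m-1$ changes form a nonempty c.e.~set, which is the range of a computable function $f$. Then $C = f^{-1}(S)$ is c.e.~or co-c.e. If $C$ were computable, we could move to the final value at the time of the $(m-1)$-st change, and $S$ would be $(m-1)$-c.e.

Every set positively reducible to such a $C$ is c.e.~or co-c.e., and hence belongs to $\Cls_n$. Proposition \ref{prop:positive}, applied to the ideal of these sets, yields a nonzero tame element of $\Dp(\Cls_n)$ below the degree of $S$.

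On the other hand, let $A$ be as in Theorem \ref{theo:nowheretame}. By the observation, every nonzero $b \in \Dtt(\Cls_n)$ below the degree of $A$ bounds a nonzero c.e.~degree. Below the latter, the proof of Theorem \ref{theo:nowheretame} provides an indecomposable triple $(X,Y,Z)$ of c.e.~sets with $X = Y \cup Z$. So $b$ is not tame.
\end{proof}

In the language with $\leq$, $\vee$ and $0$, the sentence $\delta$ has the form $\forall\exists\forall\exists$. No existential sentence in this language separates $\Rp$ from $\Rtt$. Indeed, every finite upper semilattice with least element embeds into a finite power set under union, and the latter embeds into both structures by taking joins of Turing independent c.e.~sets. We have not determined the first level at which the theories differ.

\begin{question}
Do $\Rp$ and $\Rtt$ satisfy the same $\forall\exists$ sentences?
\end{question}

\end{document}
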